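# The touch-down profile for a nonlocal MEMS model: exact range, sharp asymptotics and radial genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$\partial_tu=\Delta u+\lambda(1-u)^{-p}\Big(1+\gamma\int_\Omega\frac{dx}{1-u}\Big)^{-q}$$
in a bounded domain of $\mathbb R^n$. Duong and Zaag constructed a solution which touches down with a logarithmic profile, and conjectured the range of the amplitude of that profile. We prove their conjecture. We then show that every solution with this profile is stable, and we find its exact rate of convergence. In the MEMS case $p=q=2$, we prove that the profile is generic among radially nonincreasing touch-down solutions in every dimension, and that all such solutions have it when $n=1$. The proofs use a maximum principle for the Hessian of $(1-u)^{p+1}$, and an invariant cone which replaces the missing comparison principle.

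## 1. Introduction

An elastic membrane above a rigid plate, in series with a voltage source and a capacitor, is modelled by the case $p=q=2$ of
$$
\begin{cases}
\partial_tu=\Delta u+\dfrac{\lambda}{(1-u)^p\left(1+\gamma\int_\Omega\frac{dx}{1-u}\right)^q},&x\in\Omega,\ t>0,\\[2mm]
u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0.
\end{cases}\tag{1.1}
$$
Here $\lambda,\gamma,p,q>0$, and $\Omega\subset\mathbb R^n$ is a bounded $C^2$ domain. We take data in
$$\mathcal X=\{u_0\in C(\bar\Omega):\ 0\le u_0<1,\ u_0|_{\partial\Omega}=0\},$$
with the uniform topology. There is a unique maximal classical solution. If its existence time $T$ is finite, then $\liminf_{t\to T}\min(1-u)=0$, and we say that $u$ *touches down*.

Throughout, $\tau=T-t$, $s=-\ln\tau$, and
$$b=\frac{(p+1)^2}{4p},\qquad \Phi(\eta)=(p+1+b|\eta|^2)^{-\frac1{p+1}},\qquad \theta_0=\Big(\frac{(1+\gamma|\Omega|)^q}{\lambda}\Big)^{\frac1{p+1}}.$$
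We call a touch-down *standard, with parameters* $(a,T,\theta)\in\Omega\times(0,\infty)^2$, if
$$\mathcal E(t):=\Big\|\frac{\tau^{1/(p+1)}}{1-u(\cdot,t)}-\theta\,\Phi\Big(\frac{\cdot-a}{\sqrt{\tau s}}\Big)\Big\|_{L^\infty(\Omega)}\longrightarrow0\quad\text{as }t\to T.\tag{1.2}$$

For $\gamma=0$, this behavior goes back to Filippas and Guo [FG] and Merle and Zaag [MZ1]. For $\gamma>0$, Guo, Hu and Wang [GHW] and Guo and Hu [GH] studied the one-dimensional problem, and [GH] gives the self-similar rate. Kavallaris, Lacey and Nikolopoulos [KLN] proved single-point touch-down for radially decreasing solutions, and left their sharp profile open.

The closest work is that of Duong and Zaag [DZ]. Their main result, proved in detail for $p=q=2$, is the following:

*If $n(p+1)>2$, then for some $\theta>0$ there is a solution with $\mathcal E(t)\le Cs^{-1/2}$.*

For $p=q=2$ they observed that $\theta>\theta_0$, announced that a dense set of such values is attained, and conjectured that all are. More recently, Boughrara [B] constructed a solution with a different amplitude law in a critical regime.

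Our first result proves the conjecture for all exponents.

**Theorem 1.1 (Exact range).**

(i) *Assume $n(p+1)>2$. Let $a\in\Omega$ and $\theta>\theta_0$. For every sufficiently small $T>0$, there is $u_0\in\mathcal X\cap C_c^\infty(\Omega)$ whose solution has a standard touch-down with parameters $(a,T,\theta)$.*

(ii) *If a solution has a standard touch-down, then $n(p+1)>2$ and $\theta>\theta_0$.*

The second result applies to every solution satisfying (1.2). Put $\nu=\frac{(n+4)(p+1)}{2p}$.

**Theorem 1.2 (Sharp profile and stability).** *Let $u$ have a standard touch-down with parameters $(a,T,\theta)$.*

(i) *The intermediate profile: as $t\to T$,*
$$\mathcal E(t)=\frac{\nu\,\theta}{(p+2)\,[(p+1)(p+2)]^{1/(p+1)}}\,\frac{\ln s}{s}+O\Big(\frac1s\Big).\tag{1.3}$$

(ii) *The space-time profile: $u$ extends continuously to $\bar\Omega\times[0,T]$ and equals $1$ only at $(a,T)$. With $\Lambda=-\ln\big(\tau+\frac{|x-a|^2}{|\ln|x-a||}\big)$, we have as $(x,t)\to(a,T)$*
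$$1-u(x,t)=\frac1\theta\Big[(p+1)\tau+\frac{b|x-a|^2}{\Lambda-\nu\ln\Lambda}\Big]^{\frac1{p+1}}\big(1+O(\Lambda^{-1})\big).\tag{1.4}$$

(iii) *Stability: all data in a neighborhood of $u_0$ in $\mathcal X$ lead to a standard touch-down, and the parameters depend continuously on the data.*

When $\Omega=B(0,R)$, let $\mathcal X_{\rm rad}$ be the set of radial, radially nonincreasing elements of $\mathcal X$.

**Theorem 1.3 (Genericity).** *Let $p=q=2$ and $\Omega=B(0,R)$. Let $\mathcal Q\subset\mathcal X_{\rm rad}$ be the set of data whose solution touches down.*

(i) *If $n=1$, every $u_0\in\mathcal Q$ leads to a standard touch-down.*

(ii) *If $n\ge2$, the data leading to a standard touch-down form an open and dense subset of $\mathcal Q$.*

**Remark 1.4.** By (1.3), the solutions of Theorem 1.1 satisfy the estimate of [DZ]. In the notation of that paper, $\mathcal T=\mathcal T_{max}$. We use the normalization which comes out of the proof in [DZ]; in it, the final profile carries the factor $1/\theta$.

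**Remark 1.5.** In the unit ball with $\gamma=1$, [KLN] shows that radially decreasing solutions touch down whenever $\lambda$ exceeds the threshold for steady states. In that range, Theorem 1.3 therefore describes generic radially decreasing data. We do not prove genericity without symmetry.

**Remark 1.6.** For local equations, refined error bounds for constructed solutions appear in [DGZ, HZ], and a $\ln s/s$ correction appears in Dold's formal analysis [D]. For the semilinear heat equation, stability is proved in [FMZ, H], and genericity results in one dimension and in the radial class in [HV, MM]. That equation has a comparison principle, whereas (1.1) does not.

The paper is organized as follows:

- Section 2 reformulates the problem.
- Section 3 derives Theorems 1.1 and 1.2 from two propositions.
- Sections 4 and 5 prove these propositions.
- Section 6 proves Theorem 1.3.

Two Liouville theorems are proved in the Appendix.

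## 2. Setting of the problem

### 2.1. The main idea

We treat the nonlocal factor as a coefficient $\alpha(t)$, which we never differentiate in time. The function $z=(1-u)^{p+1}/(p+1)$ should be convex near the singularity, with a Hessian of size $1/|\ln z|$. The maximum principle preserves this property as long as $\alpha$ is bounded below. In turn, the convexity bounds the nonlocal integral, and so bounds $\alpha$ below.

### 2.2. Formulation of the problem

Put $m=\frac p{p+1}$ and $\beta=\frac2{p+1}$, so that $n(p+1)>2$ reads $n>\beta$. Define
$$h=1-u,\quad z=\frac{h^{p+1}}{p+1},\quad \ell=-\ln z>0,\quad H=\nabla^2z,\quad P=\frac{\nabla z\otimes\nabla z}{z},\quad Q=\operatorname{tr}P,$$
$$\mathcal A[Z]=\lambda\Big(1+\gamma\int_\Omega((p+1)Z)^{-\frac1{p+1}}\Big)^{-q},\qquad \alpha(t)=\mathcal A[z(t)]\in(0,\lambda).$$
Matrices carry the Frobenius norm. Equation (1.1) becomes
$$h_t=\Delta h-\alpha h^{-p},\qquad z_t=\Delta z-mQ-\alpha.\tag{2.1}$$
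By the minimum principle, if $T<\infty$, then
$$\min z(t)\le\int_t^T\alpha.\tag{2.2}$$

Let $L=\partial_t-\Delta+2m\,z^{-1}\nabla z\cdot\nabla$. Differentiating (2.1) and using $L(fg)=fLg+gLf-2\nabla f\cdot\nabla g$, we get $zL\nabla z=mQ\nabla z$ and
$$zLH=mQH-2m(H-P)^2,\qquad zLQ=\alpha Q+mQ^2-2|H-P|^2,\tag{2.3}$$
$$zL\,F(\ell)=F'(\ell)\big(\alpha-(m+1)Q\big)-F''(\ell)Q.\tag{2.4}$$

**Lemma 2.1 (Rescaling).** *Assume $T<\infty$ and $z\ge c\tau$. Locally uniformly in $x\in\Omega$, for small $y$ and $t,t'\in[T/2,T)$,*
$$|h(x,t)-h(x,t')|\le C|t-t'|^{\beta/2},\qquad h(x+y,t)\le2h(x,t)+C|y|^\beta.\tag{2.5}$$
*Suppose also that $\alpha\to\alpha_*$, $x_j\to a\in\Omega$, $r_j\to0$ and $h(x_j,T)\le Cr_j^\beta$. Then a subsequence of $r_j^{-\beta}h(x_j+r_jx,T+r_j^2t)$ converges locally uniformly on $\mathbb R^n\times(-\infty,0]$ to a function $U$ satisfying, for $t<0$,*
$$U_t=\Delta U-\alpha_*U^{-p},\qquad 0<U\le C(1+|x|^\beta+|t|^{\beta/2}).\tag{2.6}$$
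*The spatial derivatives converge locally uniformly in $\{U>0\}$.*

*Proof.* Let $f=\alpha h^{-p}\mathbf 1_\Omega\le C\tau^{-m}$. Up to a bounded caloric function in $\Omega$, $h$ equals $-\int_0^te^{(t-\sigma)\Delta}f(\sigma)\,d\sigma$, where the semigroup is that of $\mathbb R^n$. Its time increments of step $d$, and its second spatial differences of step $\sqrt d$, are bounded by
$$C\int_0^\infty\sigma^{-m}\min(1,d/\sigma)\,d\sigma=Cd^{\beta/2}.$$
Since $h(x-y,t)\ge0$, this gives (2.5). The rest follows from (2.5) and interior parabolic estimates. ∎

We denote by $\kappa(t)=((p+1)\alpha_*|t|)^{1/(p+1)}$ the flat solution of (2.6) which vanishes at $t=0$.

**Definition 2.2.** A solution with $T<\infty$ has *property* (N) at $a\in\Omega$ if

- (N1) $z\ell\ge c|x-a|^2$ on $\Omega\times[0,T)$, for some $c>0$;
- (N2) $\min z(t)\sim\int_t^T\alpha$ as $t\to T$.

Assume $n>\beta$ and (N1). Then $h^{-1}\le C_\sigma|x-a|^{-\sigma}$ for every $\sigma>\beta$. Away from $a$ and for $t\ge T/2$, the function $h$ is Hölder continuous up to $\partial\Omega$ and up to $t=T$, with locally bounded spatial derivatives. Dominated convergence gives
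$$\alpha(t)\to\alpha_*=\mathcal A[z(T)]>0.$$

If (N2) also holds, Lemma 2.1 applies. Thus $h$ extends continuously to $\bar\Omega\times[0,T]$ and vanishes only at $(a,T)$. The inequality $|h_1^{-1}-h_2^{-1}|\le|h_1-h_2|^\epsilon\min(h_1,h_2)^{-1-\epsilon}$, with $\epsilon$ small, then yields
$$\alpha(t)=\alpha_*+O(\tau^{\epsilon'})\quad\text{for some }\epsilon'>0.\tag{2.7}$$

## 3. Proof of Theorems 1.1 and 1.2, assuming technical details

### 3.1. Two propositions

**Proposition 3.1 (Trapping).** *Let $n>\beta$ and $A\ge1$. There is $\delta_0=\delta_0(A,n,p,\lambda)>0$ with the following property.*

*Let $B\Subset\Omega$ be a ball. Let $0\le Z\in C(\bar\Omega)$ vanish at exactly one point $a\in B$, with $Z\le\delta_0$ on $B$ and $\mathcal A[Z]\ge1/A$. Let $u_0^j\in\mathcal X\cap C^\infty(\Omega)$ be such that $z_0^j\to Z$ uniformly, $z_0^j$ is bounded in $C^3$ near $\partial B$, and*
$$A^{-1}I\le|\ln z_0^j|\,\nabla^2z_0^j\le AI\quad\text{on }\bar B.\tag{3.1}$$
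*Then, for large $j$, the solution $u^j$ touches down and has property* (N) *at a point $a_j$. Moreover,*
$$a_j\to a,\qquad\sup_t|\alpha_j(t)-\mathcal A[Z]|\to0,\qquad\lambda^{-1}\min z_0^j\le T_j\le4A\min z_0^j.$$

**Proposition 3.2 (Asymptotics).** *If $n>\beta$ and* (N) *holds at $a$, then (1.3) and (1.4) hold with $\theta=\alpha_*^{-1/(p+1)}$. Moreover,*
$$\ell H\to\frac{\alpha_*}{2m}I\quad\text{as }(x,t)\to(a,T).\tag{3.2}$$

These are proved in Sections 4 and 5. We also need a converse to the second one.

**Lemma 3.3.** *If a touch-down is standard, then $n>\beta$, property* (N) *holds at $a$, and $\alpha_*=\theta^{-(p+1)}$.*

*Proof.* Take $a=0$. By (1.2), $\min z\sim\theta^{-(p+1)}\tau$ and $\int_\Omega h^{-1}\ge c\,\tau^{(n-\beta)/2}s^{n/2}$. If $n\le\beta$, then $\alpha\to0$, contradicting (2.2).

Extend $h$ by $1$ outside $\Omega$. The Dirichlet heat kernel is dominated by the free one, and $\alpha h^{-p}\le C\tau^{-m}$. Hence
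$$h(t)\ge e^{(t-t_1)\Delta}h(t_1)-C_1\tau_1^{\beta/2}\qquad(t\ge t_1).$$
By (1.2), there is $M$ such that, for all $t_1$ near $T$, we have $h(x,t_1)\ge(2C_1+2)\tau_1^{\beta/2}$ on $\{|x|\ge M\sqrt{\tau_1s_1}\}$. This set carries at least half the mass of any Gaussian centered in it. Therefore $h(x,t)\ge\tau_1^{\beta/2}$ on this set for $t\ge t_1$. For $t\le t_1$ we have $z\ge c\tau_1$ everywhere. Choosing $M^2\tau_1s_1=|x|^2$ for small $x$, and a fixed $t_1$ otherwise, proves (N1).

Thus $\alpha\to\alpha_*$. By (1.2), the limit in Lemma 2.1 with $x_j=0$ is $\theta^{-1}((p+1)|t|)^{1/(p+1)}$. It solves (2.6), so $\alpha_*=\theta^{-(p+1)}$, and (N2) follows. ∎

### 3.2. Conclusion of Theorem 1.2

Items (i) and (ii) follow from Lemma 3.3 and Proposition 3.2.

For (iii), use (3.2) to choose $A$, and then a small ball $B$ centered at $a$, such that:

- $Z=z(T)$ satisfies the assumptions of Proposition 3.1;
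- $z(t)$ satisfies (3.1) strictly for $t$ near $T$.

Let $u_0^j\to u_0$ in $\mathcal X$. For each fixed $t\in(0,T)$, we have $u^j(t)\to u(t)$ in $C(\bar\Omega)\cap C^3_{\rm loc}(\Omega)$. If $t_j\to T$ slowly enough, Proposition 3.1 therefore applies to the data $u^j(t_j)$. Together with Proposition 3.2, it shows that $u^j$ has a standard touch-down for large $j$, with parameters tending to $(a,T,\theta)$. ∎

### 3.3. Initial data and conclusion of Theorem 1.1

Item (ii) follows from Lemma 3.3. Indeed $h(T)\le1$, with strict inequality near $a$, so $\mathcal A[z(T)]<\theta_0^{-(p+1)}$.

For (i), choose $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi<1$, such that $Z_\mu=(1-\mu\varphi)^{p+1}/(p+1)$ satisfies
$$\mathcal A[Z_1]<\theta^{-(p+1)}<\mathcal A[Z_0].\tag{3.3}$$
This is possible because $\theta>\theta_0$. Let
$$F_\varepsilon(x)=\varepsilon+\frac{|x|^2}{\Lambda_\varepsilon},\qquad\Lambda_\varepsilon=-\ln(\varepsilon+|x|^2).$$
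As $\varepsilon+|x|^2\to0$, we have $\nabla^2F_\varepsilon=2\Lambda_\varepsilon^{-1}I+O(\Lambda_\varepsilon^{-2})$ and $|\ln F_\varepsilon|\sim\Lambda_\varepsilon$.

Take a cut-off $0\le\chi\le1$, equal to $1$ on $B(a,2\varrho)$ and supported in $B(a,3\varrho)$. Take a closed cube $\mathcal K\subset B(a,\varrho/2)$ centered at $a$. Our initial data are
$$z_{\xi,\mu,\varepsilon}=\chi F_\varepsilon(\cdot-\xi)+(1-\chi)Z_\mu,\qquad\xi\in\mathcal K,\quad\mu\in[0,1].$$
Since $n>\beta$, we have $\mathcal A[z_{\xi,\mu,0}]\to\mathcal A[Z_\mu]$ uniformly as $\varrho\to0$. Put $A=\max(3,2/\mathcal A[Z_1])$. Fix $\varrho$ so small that (3.3) holds with $z_{\xi,\mu,0}$ in place of $Z_\mu$, and that Proposition 3.1 applies on $B=B(a,\varrho)$ to every convergent sequence of parameters with $\varepsilon\to0^+$.

By compactness, for all small $\varepsilon>0$ these data lead to a standard touch-down. Its parameters $(a',T',\theta')$ satisfy $\varepsilon/\lambda\le T'\le4A\varepsilon$ and, uniformly as $\varepsilon\to0$,
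$$a'\to\xi,\qquad(\theta')^{-(p+1)}\to\mathcal A[z_{\xi,\mu,0}].$$

For small $T$, consider the map $(\xi,\mu,\varepsilon)\mapsto(a'-a,\ \theta'-\theta,\ T'-T)$ on the box
$$\mathcal K\times[0,1]\times[T/(8A),\,2\lambda T].$$
It is continuous by Theorem 1.2(iii). Each of its components has opposite signs on the corresponding pair of faces. By the Poincaré–Miranda theorem, it has a zero. ∎

## 4. Trapping of the solution

### 4.1. A maximum principle for the Hessian

**Lemma 4.1.** *Let $M>0$, $0<2mA_-<\alpha_-$ and $2mA_+>\lambda$, and put $K=5M/\alpha_-$. There is $\ell_0$ with the following property. Suppose that, on $\bar B\times[0,t_1]$,*
$$\alpha\ge\alpha_-,\qquad\ell\ge\ell_0,\qquad|H|+Q\le M/\ell,$$
*and that $A_-I<\ell H<A_+I$ on the parabolic boundary. Then, in the whole cylinder,*
$$(A_--KQ)I<\ell H<(A_++KQ)I.$$

*Proof.* Let $\Psi_\pm=(A_\pm\pm KQ)/\ell$. By (2.3), (2.4) and $\nabla Q\cdot\nabla z=O(\ell^{-2})$,
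$$zL\Psi_\pm=-\alpha A_\pm\ell^{-2}\pm K\alpha Q/\ell+O(\ell^{-3}).$$
At a first contact, $He=\Psi_\pm e$ for a unit vector $e$, and $\pm L(\Psi_\pm-H_{ee})\le0$. At that point, (2.3) gives
$$|zLH_{ee}+2m\Psi_\pm^2|\le5|\Psi_\pm|Q+2Q^2\le5MQ/\ell.$$
Consequently,
$$\pm zL(\Psi_\pm-H_{ee})\ge\pm A_\pm(2mA_\pm-\alpha)\ell^{-2}+(K\alpha-5M)Q/\ell-C\ell^{-3}.$$
The right side is positive if $\ell_0$ is large, a contradiction. ∎

### 4.2. Proof of Proposition 3.1

Take $\alpha_-=1/(2A)$, and fix $A_-<1/A$ and $A_+>A$ as in Lemma 4.1. We mostly omit the index $j$. Consider the conditions
$$\tfrac12A_-I<\ell H<2A_+I\ \text{ and }\ z<2\delta_0\ \text{ on }\bar B,\qquad\partial_{\mathbf n}z>0\ \text{ on }\partial B.\tag{4.1}$$
They hold at $t=0$ for large $j$. For the last one, note that $Z$ is convex on $\bar B$, vanishes at $a$ and is positive on $\partial B$.

*Step 1: Consequences of (4.1).* The function $z(t)$ has a unique minimum point $\xi(t)$ in $B$. Its gradient descent lines stay in $\bar B$ and converge to $\xi(t)$. Along them, $d|\nabla z|^2/dz\le4A_+/\ell$. Since $1/\ell$ increases with $z$, we get $Q\le4A_+/\ell$. Hence $|H|+Q\le M/\ell$ with $M=(2\sqrt n+4)A_+$.

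On the segment from $\xi(t)$ to $x\in\bar B$, the function $z$ is increasing and $z''\ge A_-/(2\ell)$. The part where $2^{-k-1}\le z/z(x)\le2^{-k}$ therefore has length at most $C\big(2^{-k}z(x)(\ell(x)+k+1)\big)^{1/2}$. Summing over $k$ gives
$$z\ell\ge c|x-\xi(t)|^2\quad\text{on }\bar B.\tag{4.2}$$
Thus the functions $h^{-1}$ are uniformly integrable on $B$. In particular, $\alpha_j(0)\to\mathcal A[Z]$.

*Step 2: The conditions persist.* Let $[0,t_j^*)\subset[0,T_j)$ be the maximal interval on which (4.1) holds and $\alpha>\alpha_-$. For small $\delta_0$, on this interval,
$$z_t=-\alpha+O(1/\ell)\in[-\lambda-1,\,-1/(4A)]\quad\text{on }\bar B.\tag{4.3}$$
So $t_j^*\le4A\min z_0^j\to0$, and $z^j\to Z$ uniformly on $\bar B\times[0,t_j^*)$.

Let $B'\Subset B$ be a ball containing $a$. The minimum principle in $\Omega\setminus B'$ gives $z\ge c-\lambda t\ge c/2$ there. Parabolic estimates for $h$ and $\nabla h$ then show that $z^j(t)\to Z$ locally uniformly in $\Omega$, and in $C^2$ near $\partial B$, uniformly for $t<t_j^*$. By (4.2), $\alpha_j\to\mathcal A[Z]$ uniformly.

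Lemma 4.1 now applies. Since $KQ\le KM/\ell$ is small, it improves the Hessian bounds in (4.1). All our conditions thus hold with a margin, and $t_j^*=T_j$.

*Step 3: Property* (N). By (4.3), $z(T_j)$ is continuous on $\bar B$. It vanishes at some point $a_j$, and $a_j\to a$. Again by (4.3),
$$z(a_j,t)\le C(T_j-t)\le Cz(x,t)\quad\text{for all }x\in B.$$
Applying (4.2) at $x$ and at $a_j$ gives (N1). Finally, integrate (4.3) from $t$ to $T_j$ at the fixed point $\xi(t)$. This gives $\min z(t)\ge\int_t^{T_j}\alpha-o(T_j-t)$, which together with (2.2) is (N2). ∎

## 5. A priori estimates and the sharp profile

In this section we prove Proposition 3.2, with $a=0$.

### 5.1. A priori estimates

**Lemma 5.1.** *Near $(0,T)$,*
$$|H|+Q\le C\ell^{-1},\qquad|\nabla^kz|\le C\ell^{-1-k/2}z^{1-k/2}\quad(3\le k\le6).\tag{5.1}$$

*Proof. Step 1: Flatness.* As in [MZ2], we start from a Liouville theorem. Suppose $r_j^2=z(x_j,t_j)\to0$. Then $T-t_j\le Cr_j^2$. By (N2), the limit in Lemma 2.1 satisfies $U\ge\kappa$, so by Lemma A.1 it does not depend on $x$. Hence
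$$z^{k/2-1}|\nabla^kz|\to0\quad\text{as }z\to0,\qquad k\ge1.$$

Let $\epsilon>0$ be small. Choose $\delta$ so that, on $D=\{z\le\delta\}$, these quantities are at most $\epsilon^5$ for $k\le6$, and $\alpha\ge\frac34\alpha_*$. We may assume that $D\cap\{t\le t_1\}$ is a compact subset of $\Omega\times(0,T)$ for each $t_1<T$. Put
$$\phi=\big(\epsilon^{-1}+c_0\ln(\delta/z)\big)^{-1}.$$

*Step 2: The trace.* Let $Y=\Delta z-\frac m4Q$. By (2.3), in $D$,
$$zLY=mQY-\tfrac{3m}2|H-P|^2-\tfrac m4\alpha Q\le-m|H-P|^2-Q^2\le-c_1Y^2,$$
where $c_1=c_1(n,m)>0$. By (2.4), $zL\phi\ge-c_0\lambda\phi^2$. Fix $c_0<c_1/\lambda$. Since $Y<\phi$ on $\{z=\delta\}$, the maximum principle gives $Y<\phi$ in $D$.

*Step 3: Higher derivatives.* Suppose $|H|+Q\le7\phi$ in $D\cap\{t\le t_1\}$. We claim that, on this set,
$$|\nabla^kz|\le C_kG_k,\qquad G_k=\phi^{1+k/2}z^{1-k/2},\qquad3\le k\le6,\tag{5.2}$$
with $C_k$ independent of $\epsilon$ and $t_1$.

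For a derivative $\partial^k$ of order $k$, the function $zL\partial^kz$ is a linear combination of terms
$$z^{2-j}\,\partial^{k_1}z\cdots\partial^{k_j}z,\qquad1\le k_i\le k,\quad\textstyle\sum k_i=k+2.\tag{5.3}$$
By induction, $|\nabla^iz|\le C\phi^{i/2}z^{1-i/2}$ for $1\le i<k$. Hence $|zL\partial^kz|\le C\phi|\nabla^kz|+CG_k$. On the other hand, (2.4) gives $zLG_k\ge\frac14\alpha_*G_k$ for small $\epsilon$.

At a first point where some component satisfies $|\partial^kz|=NG_k$, with $N\ge1$, we would get $\frac14\alpha_*N\le C\epsilon N+C$. This is false for large $N$ and small $\epsilon$, which proves (5.2).

*Step 4: Closing the estimate.* We claim that $|H|+Q<7\phi$ in $D$ for some small $\epsilon$. Otherwise, for each $\epsilon$ take a first point $(x_1,t_1)$ of equality, and let $z_1,\phi_1$ be the values there. Since $7\phi_1\le2\epsilon^5$, we have $\delta/z_1\to\infty$ as $\epsilon\to0$. Set
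$$Z(y)=z_1^{-1}z\big(x_1+y\sqrt{z_1/\phi_1},\,t_1\big).$$
Along a subsequence, its second-order Taylor polynomial at $0$ tends to a polynomial $\Pi$ with
$$\Pi(0)=1,\qquad|\nabla^2\Pi|+|\nabla\Pi(0)|^2=7,\qquad\Delta\Pi-\tfrac14|\nabla\Pi(0)|^2\le1.$$

On each set $\{1/N\le Z\le N\}$ we have $\phi/\phi_1\to1$. There, $|\nabla Z|^2\le8Z$, and $\nabla^3Z\to0$ by (5.2). Hence, on each ray from $0$, we have $Z\to\Pi$ in $C^1_{\rm loc}$ before the first zero of $\Pi$, and $|\Pi'|^2\le8\Pi$ up to that zero. Any such zero is therefore double, so $\Pi\ge0$ on $\mathbb R^n$.

It follows that $\nabla^2\Pi\ge0$ and $|\nabla\Pi(0)|^2\le2\Delta\Pi$. Thus $\Delta\Pi\le2$, and $7\le3\Delta\Pi\le6$, a contradiction. The claim and (5.2) give (5.1). ∎

### 5.2. Reduction to an ordinary differential equation

By (5.1), $z_t=-\alpha+O(1/\ell)$. At $x=0$, therefore, $z=\alpha_*\tau(1+O(1/s))$ and $\ell=s+O(1)$. We also have $|\partial_t\nabla z(0,t)|\le Cs^{-3/2}\tau^{-1/2}$ and $\nabla z(0,t)\to0$. Hence
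$$|\nabla z(0,t)|\le Cs^{-3/2}\tau^{1/2}.\tag{5.4}$$

Write $H_0(t)=H(0,t)$. For fixed $M$ and $|x|\le M\sqrt{\tau s}$, Taylor's formula and (5.1) give
$$z(x,t)=\alpha_*\tau+\tfrac12H_0x\cdot x+O(\tau/s),\qquad H(x,t)=H_0+O(s^{-2}).\tag{5.5}$$
By (N1), $z\ge cM^2\tau$ when $|x|=M\sqrt{\tau s}$. Taking $M$ large, we obtain $H_0\ge cI/s$.

By (2.3), (5.1) and (5.4), $z\,\partial_tH_0=z\Delta H-2mH_0^2+O(s^{-4})$ at $x=0$. So $N=H_0^{-1}$ satisfies
$$\frac{dN}{ds}=\frac\tau z\Big(2mI-zN(\Delta H)N+O(s^{-2})\Big).\tag{5.6}$$
Since $z\Delta H=O(s^{-3})$, a first integration yields
$$H_0=\omega I+O(s^{-2}\ln s),\qquad\omega=\frac{\alpha_*}{2ms}.$$
Inserting this and (2.7) into (2.1), we find
$$z(0,t)=\alpha_*\tau\Big(1-\frac n{2ms}+O(s^{-2}\ln s)\Big).\tag{5.7}$$

Next, $\partial_t\Delta H=\Delta^2H-m\nabla^2\Delta Q$. At $x=0$, by (5.1) and (5.4), every term on the right is $O(s^{-4}\tau^{-2})$, except for $z^{-2}$ times products of three second derivatives. Up to $O(s^{-4}\tau^{-2}\ln s)$, we may compute these by replacing $z$ with $z(0,t)+\frac12\omega|x|^2$. The quartic part of $Q$ is then $-\omega^3|x|^4/(2z(0,t)^2)$. Since $\nabla^2\Delta|x|^4=8(n+2)I$,
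$$\partial_t\Delta H=4m(n+2)\,\omega^3(\alpha_*\tau)^{-2}I+O(s^{-4}\tau^{-2}\ln s).$$
Integration in time gives
$$zN(\Delta H)N=\frac{2(n+2)}sI+O(s^{-2}\ln s).$$
By (5.6) and (5.7), $\alpha_*\,dN/ds=\big(2m-\frac{n+4}s\big)I+O(s^{-2}\ln s)$. As $\nu=\frac{n+4}{2m}$, we conclude that
$$H_0=\frac{\alpha_*}{2m(s-\nu\ln s)}I+O(s^{-2}).\tag{5.8}$$

### 5.3. Conclusion of Proposition 3.2

Let $(x,t)$ be near $(0,T)$. Put $t'=t$ if $|x|^2\le\tau s$; otherwise define $t'<t$ by $\tau's'=|x|^2$. Then $s'=\Lambda+O(1)$.

On $[t',t]$, the function $z(x,\cdot)$ is comparable to $\tau'$, by (5.5), (N1) and $z_t<0$. Moreover $z_t=-\alpha+O(1/\ell)$ and $|H_t|\le C\ell^{-2}/z$. Therefore
$$z(x,t)=\alpha_*\tau+\tfrac12H_0(t')x\cdot x+O(\tau'/s'),\qquad H(x,t)=H_0(t')+O(s'^{-2}).$$
With (5.8), this proves (1.4) and (3.2).

Now let $\eta=x/\sqrt{\tau s}$. If $|\eta|\ge s^{p+1}$, then $z\ge c\tau|\eta|^2$ by (N1), and both terms in (1.2) are $O(s^{-2})$. If $|\eta|\le s^{p+1}$, then $\Lambda=s+O(\ln(2+|\eta|))$, and (1.4) gives
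$$\frac{\tau^{1/(p+1)}}h=\theta\Phi(\eta)-\frac{\nu\theta}{p+1}\,\frac{\ln s}s\;b|\eta|^2\Phi(\eta)^{p+2}+O(1/s).$$
The function $b|\eta|^2\Phi^{p+2}$ is maximal at $b|\eta|^2=(p+1)^2$. This gives (1.3). ∎

## 6. Radial solutions: proof of Theorem 1.3

From now on $p=q=2$, $r=|x|$, and $u_0\in\mathcal Q$ has touch-down time $T$. Radial monotonicity is preserved, so $h_r\ge0$.

### 6.1. A priori estimates

The next lemma combines the bootstrap of [GHW, KLN] with a logarithmic form of the Friedman–McLeod function [FM], as used in [S].

**Lemma 6.1.** *Let $0<t_1<T$. There is $c>0$ such that all solutions with data near $u_0$ in $\mathcal X_{\rm rad}$ satisfy*
$$\alpha\ge c,\qquad z\ell\ge cr^2,\qquad h\ge cr^{3/4},\qquad h_r\ge cr\tag{6.1}$$
*for $t_1\le t\le T$, as long as they exist.*

*Proof.* Regard $J=z_r/r$ as a radial function on $\mathbb R^{n+2}$. From $zL\nabla z=mQ\nabla z$, we get
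$$z\big(L-\tfrac2r\partial_r\big)J=mJ(Q-2J).$$
By the strong maximum principle and Hopf's lemma, $J\ge c$ at $t=t_1$. The same holds at $r=R$, because $u$ dominates the Dirichlet heat flow of $u(t_1)$. Both bounds are uniform for nearby data.

Fix a later time $t_2$, and let $\epsilon=c'\min_{[t_1,t_2]}\alpha$ with $c'$ small. By (2.4), the function $\psi=\epsilon/(\ell+3)$ satisfies
$$z\big(L-\tfrac2r\partial_r\big)\psi\le\frac{\psi\,((m+1)Q-\alpha)}{\ell+3}<m\psi(Q-2\psi).$$
Hence $J\ge\psi$ on $[t_1,t_2]$. Integration in $r$ gives $z(\ell+4)\ge\epsilon r^2/2$, and so $h\ge c\,\epsilon^{3/8}r^{3/4}$. By the definition of $\alpha$, it follows that $\min\alpha\ge c(\min\alpha)^{3/4}$. Thus $\epsilon$ is bounded below independently of $t_2$, and (6.1) follows. ∎

So (N1) always holds, and $\alpha\to\alpha_*>0$. By Proposition 3.2, it remains to establish (N2).

### 6.2. The case $n=1$

We first claim that, for $t'\le t$ and $t\ge T/2$,
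$$h(0,t')\le h(0,t)+C(t-t')^{1/3},\qquad h(x,t)\le h(0,t)+C|x|^{2/3}.\tag{6.2}$$
The first bound follows from $z_t(0,\cdot)\ge-\lambda$. For the second, use the caloric function
$$\Gamma(x,t)=\int_0^\infty\frac{x\,e^{-x^2/4\sigma}}{\sqrt{4\pi}\,\sigma^{3/2}}(\sigma-t)^{1/3}\,d\sigma\qquad(x>0,\ t\le0).$$
It satisfies $\Gamma\ge|t|^{1/3}$ and $\Gamma\ge\Gamma(x,0)=cx^{2/3}$. Since $h$ is subcaloric, $h(x,t')\le h(0,t)+C\Gamma(x,t'-t)$ on $(0,R)\times(0,t]$. This proves (6.2).

Call $t$ a *record time* if $h(0,t)=\min_{[0,t]}h(0,\cdot)$. Such times accumulate at $T$. Take record times $t_j\to T$, and let $r_j^2=h(0,t_j)^3$. By (6.2), a subsequence of $r_j^{-2/3}h(r_jx,t_j+r_j^2t)$ converges for $t\le0$, with its spatial derivatives. The limit is a solution $U\ge1$ of $U_t=U_{xx}-\alpha_*U^{-2}$.

Continue $U$ to its maximal time $S\in(0,\infty]$ by solving the Cauchy problem. It remains even and nondecreasing in $|x|$. It also satisfies (6.2), by the same comparison on the half-line. By Lemma A.2, $U$ does not depend on $x$.

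Hence $z_t(0,t)\to-\alpha_*$ along record times. In particular, each late record time is followed by an interval of record times. Since the set of record times is closed, it contains all $t$ near $T$. This gives (N2) and proves (i). ∎

### 6.3. The case $n\ge2$

Openness follows from Theorem 1.2(iii). For density, we may replace $u_0$ by $u(t)$ with $t>0$ small, so that $\partial_ru_0\le-cr$. Then $u_0+\varepsilon\psi\in\mathcal X_{\rm rad}$ for each radial $\psi\in C_c^\infty(\Omega)$ and all small $\varepsilon$. Let $u^\varepsilon$ be the corresponding solution and $T_\varepsilon$ its existence time. We will choose $\psi$ so that $u^\varepsilon$ touches down and satisfies (N2) for almost every small $\varepsilon>0$.

We work for $t_0\le t\le T$ and $t<T_\varepsilon$. The constants $C_1,K,K_1$ below are chosen first, then $t_0$ close to $T$, then $\psi$, and finally the range $0\le\varepsilon\le\varepsilon_0$.

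*Step 1: The linearized equation.* Put $\mu=K(t-t_0)\in[0,1]$ and $v=e^{-\mu r^2}\partial_\varepsilon u^\varepsilon$. With $\mathcal D=\partial_t-\Delta-4\mu r\partial_r$, we have $\mathcal Dv=Vv+f$, where
$$V=2\alpha h^{-3}+2n\mu-(K-4\mu^2)r^2,\qquad|f|\le Ch^{-2}\Big|\int_\Omega e^{\mu r^2}h^{-2}v\Big|.$$

For a radial function $g$, let $\bar g(r)$ be its mean over $B(0,r)$. Then
$$r\bar g_r=n(g-\bar g),\qquad\overline{\mathcal Dg}=\mathcal D\bar g-\tfrac2r\bar g_r,\qquad\overline{Fg}-F\bar g=-r^{-n}\int_0^rF_r\,\bar g\,\varrho^n\,d\varrho.\tag{6.3}$$

Suppose that, at some time, $\bar v\ge0$ and $v\le(1+\frac1{4n})\bar v$. Then $r^{-1/4}\bar v$ is nonincreasing. By (6.1), $rh^{-2}\le C|(h^{-2})_r|$ and $h^{-2}\le Cr^{-3/2}$. Integrating by parts and splitting the integral at $r$, we get
$$
\begin{aligned}
\Big|\int_\Omega e^{\mu|x|^2}h^{-2}v\Big|&\le C\bar v(R)+C\int_0^R|(h^{-2})_r|\,\bar v\,\varrho^n\,d\varrho\\
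&\le Cr^{-1/4}\bar v(r)+Cr^n\big(\overline{h^{-2}v}-h^{-2}\bar v\big)(r).
\end{aligned}
$$
Since $n\ge2$, it follows that
$$|f|+2|\bar f|\le C_1\big(r^{-7/4}\bar v+\overline{h^{-2}v}-h^{-2}\bar v\big),\tag{6.4}$$
with $C_1$ independent of $K$.

We now choose $K$ so that
$$W:=V-C_1h^{-2}\ \text{ is nonincreasing in }r.\tag{6.5}$$
The part $2\alpha h^{-3}-C_1h^{-2}$ is nonincreasing wherever $h\le3\alpha/C_1$. By (6.1), $h^{-2}$ is bounded in some $L^\sigma(\Omega)$ with $\sigma>n/2$, so the solutions are uniformly Hölder continuous. Hence $h\le3\alpha/C_1$ on a fixed ball $B(0,r_1)$, once $t_0$ is close to $T$ and $\varepsilon_0$ is small. For $r\ge r_1$, the functions $h^{-1}$ and $h_r$ are bounded, and a large $K$ gives (6.5). Then $V$ is nonincreasing too.

*Step 2: Choice of the perturbation.* Fix $K_1>\sup_{r>0}(C_1r^{-7/4}-\frac14r^{-2})$, and set
$$k(t)=1+\frac1{8n}+K_1(t-t_0).$$
We take $t_0$ so close to $T$ that $k\le1+\frac1{4n}$.

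On $[0,t_0]$, the linearization of (1.1) at $u$ is the heat equation plus an operator bounded on $L^2$ and on $L^\infty$. We use backward uniqueness [LM]: a Dirichlet solution of $\|g_t-\Delta g\|_2\le C\|g\|_2$ which vanishes at some time vanishes at all earlier times. Applied to the adjoint equation, this shows that the linearized flow from $0$ to any $t'<t_0$ has dense range in radial $L^2$.

Let $\varphi_1>0$ be the first Dirichlet eigenfunction. The flow from $t'$ to $t_0$ is bounded from $L^2$ to $L^\infty$, and its value on $\varphi_1$ tends uniformly to $\varphi_1$ as $t'\to t_0$. We can thus choose $\psi$, and then $\varepsilon_0$, so that $T_\varepsilon>t_0$ and $v(t_0)$ is uniformly close to $\varphi_1$. In particular, $\bar v>0$ and $v<k\bar v$ on $[0,R]$ at time $t_0$.

*Step 3: A subsolution.* Put $\omega=h_r/h$. Let $\Psi$ solve
$$\Psi_t=\Delta\Psi+\tfrac1{12}\omega^2\Psi,\qquad\Psi|_{\partial\Omega}=0,\qquad\Psi(t_0)=c_0\varphi_1.$$
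Define
$$w=h^{-2}e^{\varphi},\qquad\varphi=12\ln\Psi+r^{1/8}-K_2(t-t_0).$$
For $0<r<R$, a computation gives
$$\frac{\mathcal Dw}w=2\alpha h^{-3}+\varphi_t-\Delta\varphi-2\omega^2-(\varphi_r-2\omega)^2-4\mu r(\varphi_r-2\omega).$$
The last three terms add up to at most $-\omega^2-\frac16\varphi_r^2+8R^2$. Moreover,
$$\varphi_t-\Delta\varphi\le\omega^2+12\frac{\Psi_r^2}{\Psi^2}-\frac{r^{-15/8}}{64}-K_2,\qquad\frac16\varphi_r^2\ge12\frac{\Psi_r^2}{\Psi^2}-r^{-7/4}.$$
Since $W\ge2\alpha h^{-3}-Cr^{-3/2}$ and $\frac{15}8>\frac74$, a large $K_2$ gives
$$\mathcal Dw<(W-C_1r^{-7/4})w.\tag{6.6}$$
Fix $c_0>0$ so small that $\bar w<\bar v$ at time $t_0$.

*Step 4: The invariant cone.* We claim that
$$Y:=k\bar v-v>0\quad\text{and}\quad d:=\bar v-\bar w>0\quad\text{on }[0,R]\tag{6.7}$$
at all times under consideration. Consider a first time of failure. Then $\bar v\ge\bar w>0$, and (6.4) holds.

Suppose $Y(r)=0$. Then $0<r<R$ and $\mathcal DY\le0$ there. But (6.3)–(6.5) give
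$$
\begin{aligned}
\mathcal DY&=\Big(K_1+\frac{2nk(k-1)}{r^2}\Big)\bar v+k(\overline{Vv}-V\bar v)+k\bar f-f\\
&\ge\big(K_1+\tfrac14r^{-2}-C_1r^{-7/4}\big)\bar v+(\overline{Wv}-W\bar v)>0,
\end{aligned}
$$
a contradiction.

Suppose $d(r)=0$. Then $r\ne0$, because $d=d(0)-cr^{1/8}+o(r^{1/8})$ near the origin, with $c>0$. We have $d_r=0$ even if $r=R$, by (6.3) and $v(R)=w(R)=0$. Hence $d_{rr}\ge0$, $d_t\le0$, and $\overline{\mathcal D(v-w)}\le0$. However, (6.4) and (6.6) give
$$\overline{\mathcal Dv}\ge\overline{Wv}-C_1r^{-7/4}\bar v,\qquad\overline{\mathcal Dw}<\overline{Ww}-C_1r^{-7/4}\bar w.$$
At our point, this yields $\overline{\mathcal D(v-w)}>\overline{W(v-w)}-Wd\ge0$, by (6.3) and (6.5). This contradiction proves (6.7).

*Step 5: Almost every parameter.* Let $\sigma(\varepsilon,t)=z^\varepsilon(0,t)=\min z^\varepsilon(t)$. By (6.7) at $r=0$,
$$-\partial_\varepsilon\sigma\ge c\,\Psi(0,t)^{12}\ge c'>0.\tag{6.8}$$
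So lowering $\varepsilon$ raises $\min z^\varepsilon$. By continuous dependence, if $t\le T$ and $T_{\varepsilon'}>t$, then $T_\varepsilon>t$ for all $\varepsilon\in[0,\varepsilon']$. Hence $T_\varepsilon\le T$, and $T_\varepsilon$ is nonincreasing in $\varepsilon$.

At almost every $\varepsilon$, this monotone function has a finite derivative. For such $\varepsilon$ and $t$ near $T_\varepsilon$, the value $\varepsilon'=\varepsilon+c(T_\varepsilon-t)$ satisfies $T_{\varepsilon'}>t$ if $c$ is small. Integrating (6.8) from $\varepsilon$ to $\varepsilon'$ gives
$$z^\varepsilon\ge c\,(T_\varepsilon-t).\tag{6.9}$$

For fixed $t$, the integral of $-\partial_\varepsilon\sigma$ over $\{\varepsilon:\sigma\le\lambda\delta\}$ is at most $\lambda\delta$. By (2.2) and Fubini's theorem, for small $\delta$,
$$\int_0^{\varepsilon_0}\frac1\delta\int_{T_\varepsilon-\delta}^{T_\varepsilon}(-\partial_\varepsilon\sigma)\,dt\,d\varepsilon\le\lambda(T-t_0).$$
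By Fatou's lemma and (6.8), $\liminf_{t\to T_\varepsilon}\Psi(0,t)<\infty$ for almost every $\varepsilon$.

Fix $\varepsilon$ with this property and (6.9). Let $G_\Omega$ be the Dirichlet heat kernel. Since $\Psi\ge c$ on $B(0,R/2)$, Duhamel's formula for $\Psi$ and Fatou's lemma give
$$\int_{t_0}^{T_\varepsilon}\!\!\int_{B(0,R/2)}G_\Omega(0,x,T_\varepsilon-t)\,\frac{|\nabla h|^2}{h^2}\,dx\,dt<\infty.$$
This integral is invariant under parabolic rescaling, and its tails tend to zero. By (6.9), Lemma 2.1 applies at $(0,T_\varepsilon)$, and every limit satisfies $\nabla U=0$. Since $U(0,0)=0$, we get $U=\kappa$. This is (N2), and (ii) is proved. ∎

## Appendix A. Two Liouville theorems

We use the similarity variables of Giga and Kohn [GK] about a time $S'$:
$$w=\frac U{\kappa(t-S')},\qquad y=\frac x{\sqrt{S'-t}},\qquad s=-\ln(S'-t).$$
The equation in (2.6) becomes
$$w_s=\mathcal Lw+\frac{w-w^{-p}}{p+1},\qquad\mathcal L=\Delta-\tfrac12y\cdot\nabla.\tag{A.1}$$
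Norms are taken with the weight $\rho=e^{-|y|^2/4}$. Below, derivatives grow at most polynomially in $y$, by interior estimates. This justifies the integrations by parts.

**Lemma A.1.** *A solution of (2.6) with $U\ge\kappa$ does not depend on $x$.*

*Proof.* Take $S'=0$ and $v=w-1\ge0$. Then $v_s=\mathcal Lv+g(v)$, where
$$\frac v{p+1}\le g(v)\le v,\qquad g(v)\ge v-Cv^2,\qquad g'\le1.$$
For $s\le0$, we have $v\le C(1+|y|^2)$. The function $N=\|v\|_1$ satisfies $N'\ge N/(p+1)$. So it is nondecreasing, and $N\le Ce^{s/(p+1)}$ for $s\le0$.

By Nelson's hypercontractivity theorem [N], $e^{2\mathcal L}$ is bounded from $L^{5/4}_\rho$ to $L^2_\rho$. By Hölder's inequality and the bound on $\|v\|_5$,
$$\|v(s)\|_2\le C\|v(s-2)\|_{5/4}\le CN(s)^{3/4}.$$
Thus $N'\ge N-CN^{3/2}$. Since $N^{1/2}$ is integrable at $-\infty$, we get $N\le Ce^s$ and $\|v\|_2^2\le Ce^{3s/2}$.

Testing the equation with $v\rho$ gives $\int_{s-1}^s\|\nabla v\|_2^2\le Ce^{3s/2}$. On the other hand, differentiating the equation shows that $e^{-s}\|\nabla v\|_2^2$ is nonincreasing. Letting $s\to-\infty$, we obtain $\nabla v=0$. ∎

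**Lemma A.2.** *Let $U>0$ solve $U_t=U_{xx}-\alpha_*U^{-2}$ on $\mathbb R\times(-\infty,S)$, with $0<S\le\infty$. Assume that $U$ is even, nondecreasing in $|x|$, and satisfies (6.2) for all $t'\le t<S$. If $S<\infty$, assume that $\liminf_{t\to S}U(0,t)=0$. Then $U$ does not depend on $x$.*

*Proof. Step 1: Steady states.* This classification is known (see [FH]), and we include a short proof. Let $W>0$ be an even steady state of (A.1) with $p=2$, nondecreasing in $|y|$ and of polynomial growth. We show that $W\equiv1$.

Put $\mathcal B=\mathcal L+\frac13+\frac23W^{-3}$, $g=W'$ and $k=\frac13W-\frac y2W'$. Then
$$\mathcal Bg=\tfrac12g,\qquad\mathcal Bk=k,\qquad\mathcal B(W^{-2})=W^{-2}+6W^{-4}g^2.$$
If $W$ is not constant, then $g>0$ on $(0,\infty)$. The Wronskian $\rho g^2(k/g)'$ has derivative $\frac12\rho kg$ and tends to $0$ at infinity. Now $k(0)>0$. If $k$ had a first positive zero, both $k/g$ and the Wronskian would be negative and decreasing beyond it, which is impossible. So $k>0$. Testing the third identity with $k\rho$ gives $\int kW^{-4}g^2\rho=0$, a contradiction.

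*Step 2: Limits in similarity variables.* Take $S'=S$ if $S<\infty$, and $S'=0$ otherwise. By (6.2), $w\le w(0,s)+C|y|^{2/3}$. Also $w(0,s)\le C$ for $s\le0$, and for all $s$ if $S<\infty$. We work in this range of $s$.

Testing (A.1) with $\rho$ and with $w\rho$ gives
$$\int_{s-1}^s\!\int(w^{-2}+w_y^2)\rho\le C.$$
Consider the energy
$$E=\int\big(\tfrac12w_y^2-\tfrac16w^2-\tfrac13w^{-1}\big)\rho,\qquad E'=-\|w_s\|_2^2.$$
It is monotone with bounded averages, hence bounded. At each infinite end of our range, we can therefore find a sequence $s_j$ along which $\|w_s\|_2\to0$ and $\int(w^{-2}+w_y^2)\rho\le C$.

Since $|y|^{-4/3}$ is not integrable at $0$, the values $w(0,s_j)$ stay bounded below. A subsequence of $w(s_j)$ thus converges to a steady state, which is $1$ by Step 1. Testing with $w\rho$ gives $\|w_y(s_j)\|_2\to0$. Hence $E(s_j)$ tends to the energy of the constant $1$.

*Step 3: Conclusion.* If $S<\infty$, the energy has the same limit at both ends. So $w$ is stationary, and $w\equiv1$.

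Suppose $S=\infty$, and let $t_j=-e^{-s_j}\to-\infty$. By Jensen's inequality, $N(t)=\big(e^{(|t_j|-t)\Delta}U(t)\big)(0)$ satisfies $N'\le-\alpha_*N^{-2}$ on $(t_j,|t_j|)$. Hence $N(t_j)^3\ge6\alpha_*|t_j|$. But $w(s_j)\to1$ gives $N(t_j)^3\sim3\alpha_*|t_j|$, a contradiction. ∎
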